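\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
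\newcommand{\Op}{\operatorname{Op}}
\newcommand{\vol}{\operatorname{vol}}

\title{Superscars on every irrational torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a weakly coupled point scatterer on a flat two-dimensional torus. For rectangular tori whose squared side ratio is diophantine, Kurlberg and Uebersch\"ar determined the semiclassical measures of a full density subsequence of the new eigenfunctions: they are uniform in position and supported on four momenta. We remove the diophantine hypothesis and prove this for every irrational rectangular torus. On an arbitrary irrational flat torus we prove concentration in at most four directions.

Concentration on four \emph{wave vectors} is a stronger property, and it can fail. We give a necessary and sufficient arithmetic condition for it. In terms of the denominators $q_j$ of the convergents of the squared side ratio, the threshold is at $\log q_{j+1}=q_j^{1/\log 2+o(1)}$.

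The classification of semiclassical measures also holds, at full density, in every irrational Dirichlet rectangle, wherever the scatterer is placed.
\end{abstract}

\section{Introduction}

The \v{S}eba billiard \cite{Seba} is a rectangle with a delta potential in its interior. The potential leaves almost every classical trajectory unchanged, but it mixes the Laplace eigenfunctions, and the model has become a test case for quantum systems lying between integrability and chaos. We work with periodic boundary conditions and return to the rectangle in Appendix~\ref{app}.

On a torus the scatterer creates one ``new'' eigenvalue in each gap of the Laplace spectrum. Kurlberg and Uebersch\"ar \cite{KU} proved that almost all the corresponding eigenfunctions localize in momentum, forming ``superscars'' \cite{BS}, if the torus is rectangular and its squared side ratio is diophantine. That hypothesis enters through the pair correlation theorem of Eskin, Margulis and Mozes \cite{EMM}, whose conclusion is false for some irrational tori \cite{Sarnak}. We show that irrationality alone suffices.

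\subsection{Statement of the main results}

Let $\cL\subset\R^2$ be a lattice of covolume one, $\cL_0$ its dual, and $\T^2=\R^2/2\pi\cL_0$. We call $\cL$ \emph{irrational} if $|\xi|^2$ is not proportional to an integer-valued form on $\cL$. The \emph{rectangular} lattice $\Z(1/a,0)\oplus\Z(0,a)$ is irrational exactly when $a^4\notin\Q$.

Let $\cN=\{|\xi|^2:\xi\in\cL\}$, and let $m^-$ be the predecessor of $m\in\cN$. The new eigenvalue $\lambda_m\in(m^-,m)$ is determined by
\begin{equation}\label{spec}
\Phi(\lambda_m)=\beta,\qquad
\Phi(\lambda):=\sum_{\eta\in\cL}\Big(\frac1{|\eta|^2-\lambda}-\frac{|\eta|^2}{|\eta|^4+1}\Big).
\end{equation}
Here $\beta\in\R$ specifies the self-adjoint extension, and \emph{weak coupling} means that $\beta$ is fixed. Let $g_m$ be the normalized eigenfunction. We write $P_m(\eta)$ for the part of its $L^2$-mass carried by the Fourier mode $\eta\in\cL$.

\begin{defn}
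Define $\mu_m$ by $\int f\,d\mu_m=\langle\Op(f)g_m,g_m\rangle$ for $f\in C^\infty(S^*\T^2)$, with the quantization of Section~\ref{quant}. The \emph{semiclassical measures} of a subsequence are the weak limit points of $\mu_m$ along it. A subsequence $\cN'\subset\cN$ has \emph{full density} if $|\cN'\cap[0,X]|\sim|\cN\cap[0,X]|$.
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Let $\cL$ be rectangular with $a^4\notin\Q$, and fix $\beta$. There is a subsequence of $\cN$ of full density whose set of semiclassical measures is exactly
\[
\cQ=\Big\{\frac{dx}{\vol(\T^2)}\times\frac14(\delta_\theta+\delta_{-\theta}+\delta_{\pi-\theta}+\delta_{\pi+\theta})\ :\ \theta\in[0,\pi/2]\Big\}.
\]
\end{thm}

The proof also applies to non-rectangular tori, and to couplings that vary with the energy.

\begin{thm}\label{general}
Let $\cL$ be any irrational lattice. Let $\lambda_m\in(m^-,m)$ satisfy $\Phi(\lambda_m)=\beta_m$, where $|\beta_m+\pi\log m|\to\infty$. Along a subsequence of full density, every semiclassical measure has the form $dx/\vol(\T^2)\times\nu$ with $\nu$ supported on at most four points. If $\cL$ is rectangular, these measures lie in $\cQ$.
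\end{thm}

The excluded window $\beta_m=-\pi\log m+O(1)$ is the \emph{strong coupling} regime.

The argument of \cite{KU} proves more than localization in direction. Say that $\cL$ has the \emph{four vector property} (for a fixed $\beta$) if there are sets $\cC_m$ of at most four lattice vectors with $P_m(\cC_m)\to1$ along a subsequence of full density. We determine which lattices have this property.

Let $F$ range over the primitive, positive definite, integer-valued quadratic forms on $\cL$. Write
\begin{equation}\label{polar}
F(\eta)=t_F|\eta|^2\big(1+\omega_F\cos2(\arg\eta-\theta_F)\big),\qquad t_F>0,\quad 0<\omega_F<1 .
\end{equation}
Thus $\omega_F$ measures the distance from $\cL$ to a rational lattice. Let $-D_F$ be the discriminant of $F$, and let $h_F^*$ be the number of classes per genus for this discriminant. Put
\[
\sigma_F(x)=\sum_{\substack{p\le x\\ (-D_F/p)=1}}\frac2p,
\qquad
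\Delta(F,x)=\frac{\log_2h_F^*-\sigma_F(x)}{\sqrt{\log D_F}},
\]
where $p$ runs over primes and $\log_2$ is the logarithm to base $2$.

\begin{thm}\label{sharp}
Fix $\beta$. An irrational lattice has the four vector property if and only if
\begin{equation}\label{star}
\Delta(F,1/\omega_F)\to+\infty\qquad\text{as }D_F\to\infty .
\end{equation}
\end{thm}

\begin{cor}\label{cf}
Let $\cL$ be rectangular, and let $q_j$ be the denominators of the convergents of $a^4\notin\Q$. Put
\[
\kappa=\limsup_{j\to\infty}\frac{\log\log q_{j+1}}{\log q_j}.
\]
The four vector property holds if $\kappa<1/\log2$ and fails if $\kappa>1/\log2$.
\end{cor}

Diophantine numbers have $\kappa=0$, and every value in $[0,\infty]$ occurs.

\subsection{Discussion}

Rudnick and Uebersch\"ar proved equidistribution in position \cite{RU}, and showed that at weak coupling the new eigenvalues cling to the old ones \cite{RU2}. Keating, Marklof and Winn \cite{KMW} found eigenfunctions localized in momentum under a hypothesis on the Laplace spectrum. On the square torus almost all new eigenfunctions equidistribute in phase space \cite{KU1}, so irrationality cannot be omitted from Theorem~\ref{main}. Scarred sequences of density zero on that torus are constructed in \cite{KR,KLR}. See \cite{V} for a recent account and for results on general manifolds. As far as we know, \cite{KU} has remained the strongest full density localization theorem.

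By Corollary~\ref{cf}, the mechanism of \cite{KU} cannot prove Theorem~\ref{main}. When $\cL$ is extremely close to a rational lattice, the Laplace eigenvalues form tight clusters, one for each level set of an integral form $F$, and the new eigenfunctions mix their members. Our proof has three steps.
\begin{enumerate}
\item Up to a small set, these clusters account for all close pairs of eigenvalues (Section~\ref{pairs}).
\item A typical cluster has either at most four vectors or very many (Section~\ref{mult}).
\item Within a cluster, the eigenvalue is a function of the direction. An eigenfunction in a large cluster mixes only near neighbours, and therefore remains localized in direction (Section~\ref{weak}).
\end{enumerate}

The first step rests on the non-divergence estimate of Kleinbock and Margulis \cite{KM}. The alternative between few close pairs and a nearby rational form is in the spirit of \cite{EMM,LMW}. The second step uses random subset sums in the class group, following Erd\H{o}s and R\'enyi \cite{ER}. The exponent $\log2$ is familiar from the representation of integers by binary forms \cite{BG,GS}. Boole's identity, which gives us a short proof of the clumping found in \cite{RU2}, is a known tool in spectral problems; see for instance \cite{AW}.

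We prove nothing about strong coupling. For non-rectangular tori we do not determine the weights of the four directions. We obtain no rate of convergence.

\section{Background}

Implied constants may depend on $\cL$ and $\beta$. By the usual diagonal argument, $f(m)\to0$ along a subsequence of full density if and only if $\{m:|f(m)|>\eps\}$ has density zero for each $\eps>0$. Countably many such limits can be arranged to hold along a single subsequence. It suffices to count exceptions in the ranges $X/4<m\le X/2$.

\subsection{The spectrum of a point scatterer on an irrational torus}

We refer to \cite{RU} for the construction of the operator and for \eqref{spec}. The eigenfunction $g_m$ is a multiple of the Green's function, so $P_m(\eta)$ is proportional to $(|\eta|^2-\lambda_m)^{-2}$. We use the classical estimate
\begin{equation}\label{weyl}
\#\{\eta\in\cL:|\eta|^2\le X\}=\pi X+O(X^{1/3}).
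\end{equation}
From now on $\cL$ is irrational. We call $\{\eta\in\cL:|\eta|^2=n\}$ the \emph{shell} of $n$.

\begin{lem}\label{shell}
Every shell has at most four vectors. If $t_F\omega_F$ is small enough, then $F$ is constant on each shell, and $F$ is diagonal when $\cL$ is rectangular. Moreover $D_F\to\infty$ as $t_F\omega_F\to0$.
\end{lem}

\begin{proof}
Let $\mathcal V$ be the smallest rationally defined space of quadratic forms on $\cL$ that contains $|\cdot|^2$. For $\xi,\eta\in\cL$, taking the same value at $\xi$ and $\eta$ is a rational linear condition on a form. So all forms in $\mathcal V$ are constant on shells. By irrationality one of them is not proportional to $|\cdot|^2$, and it takes each value at most four times on a circle.

The space $\mathcal V$ is cut out by finitely many integral equations. These hold for $F$ up to $O(t_F\omega_F)$, hence exactly when $t_F\omega_F$ is small. In the rectangular case $\mathcal V$ consists of diagonal forms.

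Finally, $D_F=4t_F^2(1-\omega_F^2)$. Only finitely many $F$ have $t_F$ below a given bound, and none has $\omega_F=0$.
\end{proof}

In particular $|\cN\cap[0,X]|\asymp X$.

\subsection{Quantization of observables}\label{quant}

We use the quantization of \cite{KU}. For $e_{\zeta,k}(x,\phi)=e^{i\langle\zeta,x\rangle+ik\phi}$, the operator $\Op(e_{\zeta,k})$ sends $e^{i\langle\eta,x\rangle}$ to $e^{ik\arg\eta}e^{i\langle\eta+\zeta,x\rangle}$, where $\arg0=0$. Hence
\begin{equation}\label{modes}
\begin{split}
\langle\Op(e_{0,k})g_m,g_m\rangle&=\sum_\eta P_m(\eta)e^{ik\arg\eta},\\
|\langle\Op(e_{\zeta,k})g_m,g_m\rangle|&\le\sum_\eta\sqrt{P_m(\eta)P_m(\eta+\zeta)} .
\end{split}
\end{equation}
These operators have norm one, so the limits of $\mu_m$ are determined by the limits of these matrix elements.

\subsection{Two measure estimates}

Let $H(s)=\sum_jc_j/(n_j-s)$ be a finite sum with $c_j>0$ and $n_j\in\R$. Boole's identity \cite{Loomis} states that
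\begin{equation}\label{boole}
\operatorname{meas}\{s\in\R:|H(s)|>y\}=\frac2y\sum_jc_j\qquad(y>0).
\end{equation}

For a sublattice $\Gamma\subset\Z^4$ with basis $z_1,\dots,z_j$, put $\|\Psi\Gamma\|=\|\Psi z_1\wedge\dots\wedge\Psi z_j\|$. The following is a special case of \cite[Theorem 5.2 and Proposition 3.2]{KM}.

\begin{thm}[Kleinbock--Margulis]\label{KMthm}
There is an absolute constant $\alpha>0$ with the following property. Let $\Psi_s\in GL_4(\R)$ have entries that are polynomials in $s\in\R$ of degree at most two. Suppose that $\sup_{|s|\le1}\|\Psi_s\Gamma\|\ge1/4$ for every nonzero primitive sublattice $\Gamma\subset\Z^4$. Then for $0<\eps\le1/4$, the set of $s\in[-1,1]$ for which $\Psi_s\Z^4$ has a nonzero vector shorter than $\eps$ has measure $O(\eps^\alpha)$.
\end{thm}

\section{Close pairs of Laplace eigenvalues}\label{pairs}

Put $c_*=\min(\alpha/20,1/10)$ and $B=2/c_*$. Call $F$ \emph{resonant at height $X$} if
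\[
t_F\le(\log X)^B,\qquad t_F\omega_F\le(\log X)^B/X .
\]
For large $X$ there is at most one such form. Indeed, the $2\times2$ minors formed from the coefficients of two of them are integers of size $O((\log X)^{2B}/X)$, so the two forms are proportional.

\begin{prop}\label{close}
Fix $0<\delta\le1$. Consider the pairs $\xi,\eta\in\cL$ with
\[
|\xi|^2,|\eta|^2\le X,\qquad 0<\big||\xi|^2-|\eta|^2\big|\le\delta .
\]
If there is a resonant form $F$ at height $X$, omit the pairs with $F(\xi)=F(\eta)$. As $X\to\infty$, the number of remaining pairs is $O(\delta^{c_*}X)+o(X)$.
\end{prop}

Since $|\xi|^2-|\eta|^2=\langle\xi-\eta,\xi+\eta\rangle$, we first count nearly orthogonal primitive vectors. A symmetric convex set of area $A$ contains $O(1+A)$ primitive vectors of $\cL$. Hence, for $u\ne0$,
\begin{equation}\label{strip}
\#\{v\text{ primitive}:|v|\le W,\ |\langle u,v\rangle|\le\delta'\}\ll1+\delta'W/|u| .
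\end{equation}

\begin{lem}\label{prim}
Let $W\ge1$, $\delta'>0$, $0<\eps\le1/4$ and $\eps^4\ge C(\delta'+W^{-2})$, where $C$ is a large constant. Let $\mathcal P$ be the set of pairs of primitive vectors with
\[
|u|\le|v|,\qquad W/2<|v|\le W,\qquad |\langle u,v\rangle|\le\delta' .
\]
Then either $|\mathcal P|\ll\eps^\alpha W^2$, or there are a nonzero integral bilinear form $M$ on $\cL$, vanishing on $\mathcal P$, and a real $t$ such that
\[
|t|\ll\eps^{-3},\qquad\|M-t\langle\cdot,\cdot\rangle\|\ll\delta'\eps^{-3}W^{-2}.
\]
\end{lem}

\begin{proof}
We treat the pairs with $|v_2|\le|v_1|$; for the others, exchange the coordinates. On $\R^2\otimes\R^2$ use the coordinates
\[
z^1=z_{21},\qquad z^2=z_{22}-z_{11},\qquad z^3=z_{12},\qquad z^4=z_{11}+z_{22},
\]
and set
\[
\Psi_sz=\big(W^{-2}z^1,\ \ z^2-2sz^1,\ \ W^2(z^3+sz^2-s^2z^1),\ \ z^4/\delta'\big).
\]
For $z=u\otimes v$, that is $z_{ij}=u_iv_j$, we have $z^4=\langle u,v\rangle$ and
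\[
z^2-2sz^1=u_2(v_2-sv_1)-v_1(u_1+su_2),\qquad
z^3+sz^2-s^2z^1=(u_1+su_2)(v_2-sv_1).
\]
Let $(u,v)\in\mathcal P$ and $|s-v_2/v_1|\le W^{-2}$. Then $v_2-sv_1$ and $u_1+su_2$ are $O(1/W)$, so $\|\Psi_s(u\otimes v)\|\le C_0$ for a constant $C_0$.

The slopes of non-parallel vectors $v$ are at least $W^{-2}$ apart, and by \eqref{strip} each $v$ occurs in $O(1)$ pairs. Therefore the number of our pairs is
\[
\ll W^2\operatorname{meas}\{s\in[-1,1]:\Psi_s(\cL\otimes\cL)\text{ has a nonzero vector of norm}\le C_0\}.
\]
Apply Theorem~\ref{KMthm} to $\eps\Psi_s/(2C_0)$, identifying $\cL\otimes\cL$ with $\Z^4$. Either the first alternative holds, or some primitive $\Gamma\subset\cL\otimes\cL$, of rank $j$ say, has
\begin{equation}\label{small}
\sup_{|s|\le1}\|\Psi_s\Gamma\|\ll\eps^{-j}.
\end{equation}

Let $p_I$ be the Pl\"ucker coordinates of $\Gamma$ with respect to $z^1,\dots,z^4$, so that $\max|p_I|\gg1$. Among the coordinates of $\Psi_s\Gamma$ are the following:
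\[
\begin{array}{lll}
j=1:& W^2(p_3+sp_2-s^2p_1),& p_4/\delta';\\[2pt]
j=2:& W^2(p_{23}-2sp_{13}-s^2p_{12}),& (W^2/\delta')(p_{34}+sp_{24}-s^2p_{14});\\[2pt]
j=3:& p_{123},& (W^2/\delta')(p_{234}-2sp_{134}-s^2p_{124});\\[2pt]
j=4:& p_{1234}/\delta'.&
\end{array}
\]
For $j\ne3$ the supremum in \eqref{small} is thus $\gg\min(W^2,1/\delta')\ge C\eps^{-4}$, which is impossible if $C$ is large. So $j=3$, and
\[
p_{123}\ll\eps^{-3},\qquad p_{234},\,p_{134},\,p_{124}\ll\delta'\eps^{-3}W^{-2}.
\]
The primitive integral functional $M$ with kernel $\Gamma$ is, up to sign, a fixed multiple of $p_{234}z^1-p_{134}z^2+p_{124}z^3-p_{123}z^4$. Viewed as a bilinear form, it satisfies the stated bounds. On $\mathcal P$ its values are integers of size $O(\delta'\eps^{-3})=O(1/C)$, so they vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{close}]
Write $\xi-\eta=du$ and $\xi+\eta=ev$, with $u,v$ primitive and $d,e\ge1$. Replacing $\eta$ by $-\eta$, we may assume $|u|\le|v|$. Let $W$ be the power of two with $W/2<|v|\le W$, and put $Y=\sqrt X/W$. Then
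\[
e\le4Y,\qquad d|u|\le2\sqrt X,\qquad 0<de\,|\langle u,v\rangle|\le\delta .
\]
For fixed $W_0$, the last condition leaves only $O_{W_0}(1)$ pairs with $W\le W_0$. For $W>W_0\ge 1$ we claim that the number of remaining pairs at scale $W$ is
\begin{equation}\label{scale}
\ll X\varrho^{c_*},\qquad\varrho:=\delta Y^{-2}+W^{-1}+(\log X)^{-B}.
\end{equation}
Summing over $W$ then gives $\ll X(\delta^{c_*}+W_0^{-c_*}+1/\log X)$, and $W_0$ is arbitrary.

Let $\Lambda\ge1$. For given $d,e$, apply \eqref{strip} with $v$ fixed, and then with $u$ fixed. This bounds the number of $(u,v)$ both by $O(W^2)$ and by
\[
\ll\frac X{d^2}+\frac{W\sqrt X}{d^2e}.
\]
By the second bound, the terms with $d>\Lambda Y$ contribute $O(X/\Lambda)$. By the first, so do the terms with $d\le\Lambda Y$ and $\min(d,e)\le Y/\Lambda^2$. There remain $O(\Lambda Y^2)$ choices of $(d,e)$, and for all of them
\[
|\langle u,v\rangle|\le\delta':=\delta\Lambda^4/Y^2 .
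\]

Taking $\Lambda=1$ gives the total bound $O(X)$, so we may assume that $\varrho$ is small. Take $\Lambda=\varrho^{-c_*}$ and $\eps=\varrho^{1/10}$. Then $\delta'\le\varrho^{3/5}$, and Lemma~\ref{prim} applies. In its first alternative the remaining terms contribute $\ll\Lambda Y^2\eps^\alpha W^2\le X\varrho^{c_*}$.

In the second alternative,
\[
|t|\ll\varrho^{-3/10},\qquad \|M-t\langle\cdot,\cdot\rangle\|\ll\varrho^{-7/10}/X .
\]
The antisymmetric part of $M$ is $o(1)$ and hence zero. As $\varrho\ge(\log X)^{-B}$, the form $M(\xi,\xi)$ is a nonzero integer multiple of a resonant form $F$. Now $M(u,v)=0$ says that $F(\xi)=F(\eta)$, so all the remaining pairs were omitted. This proves \eqref{scale}.
\end{proof}

\section{The size of a typical level set}\label{mult}

Fix $A\ge1$. In this section $(F,x)$ runs through a sequence, where $F$ is a primitive positive definite integral binary form of discriminant $-D$, and
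\[
D\to\infty,\qquad D\le(\log x)^A .
\]
We drop the subscript $F$. Choose $\xi$ uniformly from the lattice vectors with $0<F(\xi)\le x$. Let $\cC=\{\eta:F(\eta)=F(\xi)\}$ and $R=|\cC|$.

\begin{prop}\label{dich}
\begin{enumerate}
\item[(a)] For each fixed $K$, the probability that $4<R\le K$ tends to zero.
\item[(b)] If $\Delta(F,x)\to+\infty$, the probability that $R>4$ tends to zero.
\item[(c)] Suppose that $\Delta(F,x)$ is bounded above and $\log x\le D^3$. Then there is $c>0$ such that, eventually, the following holds with probability at least $c$. We have $R\ge2^{\sqrt{\log D}-2}$, and $\cC$ contains at least $cR$ vectors whose angles modulo $\pi$, measured in the metric $F$, are pairwise at least $1/R$ apart.
\end{enumerate}
\end{prop}

\subsection{Ideals and primes}

See \cite{Cox} for the theory of orders. Let $\cO\subset\K=\Q(\sqrt{-D})\subset\mathbb C$ be the order of discriminant $-D$; its units are $\pm1$. All ideals below are invertible, and are integral unless we say otherwise. Let $G$ be the class group, $h=|G|$ and $\chi=(-D/\cdot)$. The subgroup $G^2$ of squares has order $h^*$. By the class number formula, Siegel's theorem and genus theory,
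\[
h=\sqrt D\,L(1,\chi)/\pi,\qquad h^*=D^{1/2+o(1)}.
\]

We may realize $F$ as $|\xi|^2/N\fl$ on an ideal $\fl\subset\mathbb C$. Then $\xi\mapsto\fa=\xi\fl^{-1}$ maps the nonzero vectors two-to-one onto the ideals of a class $C$, and $N\fa=F(\xi)$. Counting lattice points for a reduced form gives, for every ideal $\fd$,
\begin{equation}\label{level}
\#\{\fa\in C:\fd\mid\fa,\ N\fa\le x\}=\frac{\pi x}{\sqrt D\,N\fd}+O(\sqrt x).
\end{equation}

To record angles as well as classes, let $I$ be the group of fractional ideals and put
\[
\widetilde G=(I\times S^1)\big/\{(\rho\cO,|\rho|/\rho):\rho\in\K^\times\}.
\]
This compact group has component group $G$ and identity component $S^1/\{\pm1\}$. Write $\tilde\fa$ for the image of $(\fa,1)$. The image of $\rho\cO$ is $\arg\rho$ modulo $\pi$, and conjugation of ideals corresponds to inversion.

We use the Siegel--Walfisz theorem in the following form. For fixed $A_1,A_2$, for $D\le(\log z)^{A_1}$, and for any arc $J$ in a component of $\widetilde G$,
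\begin{equation}\label{SW}
\#\{\fp\text{ split}:N\fp\le z,\ \tilde\fp\in J\}=\vol(J)\operatorname{Li}(z)+O\big(z(\log z)^{-A_2}\big),
\end{equation}
where $\vol$ is the Haar probability measure.

We recall how this follows from the standard results. A character $\psi$ of $\widetilde G$ is a Hecke character of $\K$, of frequency $2j$ say. We ignore Euler factors at primes dividing $D$. If $\psi^2=1$, then $L(s,\psi)$ is a product of two Dirichlet $L$-functions of conductor at most $D$, and the classical Siegel--Walfisz theorem applies. Otherwise it is the $L$-function of a holomorphic cusp form of analytic conductor $O(D(1+|j|)^2)$. It then has the classical zero-free region \cite[Theorem 5.10]{IK} and no exceptional zero \cite{HR}. By \cite[Theorem 5.13]{IK}, we get $\sum_{N\fp\le z}\psi(\fp)\ll z\exp(-c\sqrt{\log z})$ for $|j|\le(\log z)^{O(1)}$. The Erd\H{o}s--Tur\'an inequality now gives \eqref{SW}.

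\subsection{A random model}

For each prime $p\le x$, choose $x_p\in\cO_p=\cO\otimes\Z_p$ independently according to Haar measure. Let $\fb$ be the ideal generated locally by these elements, and by $1$ at larger primes. We use $\PP$ and $\EE$ for this model.

The units of $\cO_p$ have measure $(1-1/p)(1-\chi(p)/p)$. So each ideal whose norm has no prime factor above $x$ occurs with probability $V/N\fb$, where, by the classical Siegel--Walfisz theorem,
\begin{equation}\label{V}
V^{-1}=\prod_{p\le x}\Big(1-\frac1p\Big)^{-1}\Big(1-\frac{\chi(p)}p\Big)^{-1}\asymp\frac{h\log x}{\sqrt D}.
\end{equation}

\begin{lem}\label{transfer}
Fix $U\ge20$, and let $\cB$ be any set of ideals, depending on $(F,x)$. Outside a set of $\xi$ of proportion
\[
O\big(1/\log U+U\,\PP(\fb\in\cB)\big)+o(1),
\]
we can write $\fa=\fp\fb$ with $\fp$ a split prime, $N\fp\nmid N\fb$ and $\fb\notin\cB$.
\end{lem}

\begin{proof}
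Count the split primes $\fp\mid\fa$ with $x^{1/U}<N\fp\le x^{1/10}$. By \eqref{level} and \eqref{SW}, this number has mean and variance $\log(U/10)+o(1)$. So such a prime exists outside a proportion $O(1/\log U)+o(1)$ of the $\xi$. By \eqref{level}, the proportion for which $(N\fp)^2\mid N\fa$ for some such $\fp$ is $o(1)$.

Given the cofactor $\fb$, the class of $\fp$ is determined, and $x/N\fb\ge x^{1/U}$. By \eqref{SW} there are $O(Ux/(hN\fb\log x))$ choices for $\fp$. Summing over $\fb\in\cB$ and using \eqref{V} gives $O(U\,\PP(\fb\in\cB)\,x/\sqrt D)$ ideals $\fa$.
\end{proof}

For $g\in G^2$ put
\[
Z_g(\fb)=\#\{\fb':N\fb'=N\fb,\ [\fb']=g[\fb]\}.
\]
If $\fa=\fp\fb$ as in the lemma, the ideals of norm $N\fa$ are $\fp\fb'$ and $\bar\fp\bar\fb'$ with $N\fb'=N\fb$. The first lies in $C$ when $[\fb']=[\fb]$, and the second when $[\fb']=C^{-2}[\fb]$. Thus
\begin{equation}\label{RZ}
R=2\big(Z_1(\fb)+Z_{C^{-2}}(\fb)\big).
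\end{equation}

Let $\tau(n)$ be the number of ideals of norm $n$; it is multiplicative. We have $\tau(p^e)=e+1$ for split $p$, and $\tau(p^e)\le1$ for inert $p$. In all cases $\tau(n)\le n^2$, by counting subgroups of $\Z^2$.

Let $v_p$ be the exponent of $p$ in $N\fb$. Then
\begin{equation}\label{vp}
\EE v_p\le2/(p-1).
\end{equation}
To see this, write $x_p=b_1+b_2\vartheta$, where $\cO=\Z[\vartheta]$, and fix $b_2$. The set of $b_1$ for which $b_1+b_2\vartheta\in\overline\Q_p$ has valuation greater than $i-1$ lies in one class modulo $p^i$. The same holds for the conjugate, and we sum over $i\ge1$. In particular,
\begin{equation}\label{bad}
\EE\sum_{p\mid D}\log\tau(p^{v_p})\ll\sum_{p\mid D}\frac{\log p}p\ll\log\log D .
\end{equation}

Put $y=\exp(D^{1/(100A)})$. Let $\fc$ be the part of $\fb$ lying over the primes $p\le y$.

\begin{lem}\label{smallprimes}
With probability $1-o(1)$, we have $\tau(N\fc)\le D^{1/10}$, and the ideals of norm $N\fc$ lie in distinct classes.
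\end{lem}

\begin{proof}
By \eqref{vp}, we have $\EE\log N\fc\ll\log y$ and $\EE\prod_{p\le y}(1+v_p)\ll(\log y)^2$. Together with \eqref{bad}, this shows that with probability $1-o(1)$
\[
N\fc\le T:=\exp(D^{1/20}),\qquad\tau(N\fc)\le D^{1/10}.
\]
Given its norm, $\fc$ is uniformly distributed. So it suffices to show that
\[
\PP\big(N\fc\le T,\ Z_1(\fc)\ge2\big)=o(D^{-1/10}).
\]
On this event $\rho\fc\subset\cO$ for some $\rho\in\K\setminus\{\pm1\}$ with $|\rho|=1$. Let $n_\rho=[\cO:\cO\cap\rho^{-1}\cO]$. The inclusion $\rho\fc\subset\cO$ has probability at most $1/n_\rho$, and it implies $n_\rho\le N\fc$.

Write $\rho=(r+s\sqrt{-D})/(r-s\sqrt{-D})$ with $r,s$ coprime nonzero integers. Since $n_\rho\rho\in\cO\subset\frac12\Z[\sqrt{-D}]$, the integer $r^2+Ds^2$ divides $4n_\rho Ds^2$ and $4n_\rho rs$. It is coprime to $s$, so it divides $4n_\rho d$, where $d=\gcd(r,D)$. With $r=dr'$ this gives
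\[
4n_\rho\ge d\,r'^2+(D/d)s^2\ge2\sqrt D\,|r's| .
\]
Summing over $d\mid D$ and over $r',s$, we obtain
\[
\sum_{n_\rho\le T}\frac1{n_\rho}\ll D^{-1/2+o(1)}(\log T)^2=D^{-2/5+o(1)}.\qedhere
\]
\end{proof}

We turn to the primes in $(y,x]$, which are independent of $\fc$. Up to an error $O(\sum_{p>y}p^{-2})$ in total variation, their contribution to $\fb$ is a product $\fp_1\cdots\fp_k$ of split primes of distinct norms, drawn from the Poisson process of intensity $1/N\fp$.

Divide each component of $\widetilde G$ into $D^{10}$ equal arcs. By \eqref{SW}, for every fixed $A_2$ an arc $J$ receives intensity
\[
\mu\vol(J)+O((\log y)^{-A_2}),\qquad \mu=\log\log x-\log\log y\to\infty .
\]
For large $A_2$ the errors sum to $o(1)$. So, outside an event of probability $o(1)$, we can couple the model with the following one:
\begin{quote}
$k$ is Poisson with mean $\mu$; the points $\gamma_1,\dots,\gamma_k$ are independent and Haar distributed in $\widetilde G$; all these are independent of $\fc$; and $\tilde\fp_i$ lies in the same arc as $\gamma_i$.
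\end{quote}

Condition on $k$, and on an ideal $\fc$ as in Lemma~\ref{smallprimes}. An ideal $\fb'$ of norm $N\fb$ is obtained by replacing $\fc$ with some $\fc'$ of the same norm, and conjugating $\fp_i$ for $i$ in a subset $S\subset\{1,\dots,k\}$. Up to an angle $O(kD^{-10})$, the image of $\fb'\fb^{-1}$ in $\widetilde G$ is
\begin{equation}\label{flip}
\tilde\fc'\,\tilde\fc^{-1}\,Y_S,\qquad Y_S=\prod_{i\in S}\gamma_i^{-2}.
\end{equation}
For $S\ne\emptyset$, the $Y_S$ are Haar distributed on the preimage of $G^2$, and they are pairwise independent. Indeed, the indicator vectors of two distinct nonempty sets form a matrix with a $2\times2$ minor $\pm1$.

Let $\tau^*\ge1$ be the number of $\fc'$ with $[\fc'\fc^{-1}]\in G^2$. The $\fc'$ lie in distinct classes, so each $S$ contributes $0$ or $1$ to $Z_g$. For $S\ne\emptyset$ the contribution has mean $\tau^*/h^*$. The total contribution $Z_g'$ of the nonempty sets therefore satisfies
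\begin{equation}\label{moments}
Z'_g\le Z_g\le Z_g'+1,\qquad\EE Z_g'=E_k:=\frac{(2^k-1)\tau^*}{h^*},\qquad\operatorname{Var}Z_g'\le E_k .
\end{equation}

\subsection{Proof of Proposition~\ref{dich}}

\emph{Part (a).} By \eqref{moments}, the conditional probability that $2\le Z_g\le K$ is at most $E_k$. When $E_k\ge2K$ it is also at most $4/E_k$. Since $E_{k+1}\ge2E_k$, these conditional probabilities have sum $O(\log2K)$ over all $k$. Each value of $k$ has probability $O(\mu^{-1/2})$, so
\[
\PP(2\le Z_g\le K)\ll\mu^{-1/2}\log2K+o(1)=o(1).
\]
If $4<R\le K$, then one of the two terms in \eqref{RZ} lies in $[2,K]$. Apply Lemma~\ref{transfer} and let $U\to\infty$.

\medskip
\emph{Part (b).} The sum of $v_p$ over split $p\le x$ has mean $\sigma(x)+O(1)$ and variance $O(1+\sigma(x))$. Here $\sigma(x)\le\log_2h^*\ll\log D$. By \eqref{bad} and the inequality $1+v\le2^v$, the positive part of
\[
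\big(\log_2\tau(N\fb)-\sigma(x)\big)\big/\sqrt{\log D}
\]
is bounded in probability. Since $\Delta(F,x)\to+\infty$, it follows that $E_k\le\tau(N\fb)/h^*\to0$ in probability. Hence $\PP(Z_g\ge2)\to0$, and we conclude as in (a).

\medskip
\emph{Part (c).} Now $\sigma(x)\asymp\log D\asymp\log\log x$. Count the split primes $p\le x^{1/\log\log x}$ that divide $F(\xi)$. By \eqref{level}, each fixed moment of this count agrees, up to $o(1)$, with that of a sum of independent indicators of means $2/p-1/p^2$. That sum has mean and variance $\sigma(x)+O(\log\log\log x)$. By the method of moments, as in \cite{Bill}, the count is asymptotically normal. So, with probability at least some $c_0>0$, the number $F(\xi)$ has at least $\log_2h^*+\sqrt{\log D}$ distinct split prime factors.

Return to the model, and suppose that $N\fb$ has at least $\log_2h^*+\sqrt{\log D}-1$ such factors. Changing the part of $\fc$ over a split prime, without changing its norm, alters its class by a square. So $\tau^*\ge2^j$ if $N\fc$ has $j$ split prime factors. Also $\EE2^k=e^\mu\le\log x$. Outside an event of probability $o(1)$ we therefore have $1\le k\le D$ and
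\[
2^{\sqrt{\log D}-2}\le E:=E_k\le D^7 .
\]
By \eqref{moments}, with conditional probability $1-o(1)$ we have $Z_1'\ge E/2$, and the right side of \eqref{RZ} lies between $E$ and $8E$.

Consider the $Z_1'$ points \eqref{flip} with $S\neq\emptyset$ that lie in the identity component. By pairwise independence, the expected number of pairs of them at angular distance at most $2/E$ is $O(E)$. Outside an event of probability $O(\eps)$, there are at most $E/\eps$ such pairs. Tur\'an's theorem on independent sets then gives $\gg\eps E$ of the points with no two at distance at most $2/E$. Since $kD^{-10}=o(1/E)$, we obtain $\gg\eps E$ numbers $\rho\in\K$ with $|\rho|=1$ and $\rho\fb\subset\cO$, whose arguments modulo $\pi$ are at least $1/E$ apart.

Let $\cB$ be the set of $\fb$ that have the stated number of split factors but fail these conclusions. Then $\PP(\fb\in\cB)\ll\eps+o(1)$. Choose first $U$ and then $\eps$ so that the exceptional proportion in Lemma~\ref{transfer} is below $c_0/2$. For the remaining proportion $c_0/2$ of the $\xi$, the vectors $\rho\xi\in\cC$ are as required. \qed

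\section{The weak coupling limit --- proofs of Theorems \ref{main} and \ref{general}}\label{weak}

In order to cover the rectangle as well, we allow weights. Let $w:\cN\to[0,1]$, write $w(\eta)=w(|\eta|^2)$, and put $\cS=\{n:w(n)>0\}$. We assume that
\begin{equation}\label{W}
|\cS\cap[0,X]|\gg X,\qquad
\lim_{b\to0}\ \limsup_{X\to\infty}\frac{\#\{n\le X:0<w(n)<b\}}X=0 .
\end{equation}
In this section $m$ runs over $\cS$, $m^-$ is its predecessor in $\cS$, and $\lambda_m\in(m^-,m)$. The probability measure $P_m(\eta)$ is proportional to $w(\eta)(|\eta|^2-\lambda_m)^{-2}$. On the torus $w=1$.

\begin{prop}\label{loc}
Suppose that $m^*\in\{m^-,m\}$ is chosen so that $d_m=|\lambda_m-m^*|\to0$ along a subsequence of full density. Then the following hold along a subsequence of full density.
\begin{enumerate}
\item[(i)] $\sum_\eta\sqrt{P_m(\eta)P_m(\eta+\zeta)}\to0$ for each nonzero $\zeta\in\cL$.
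\item[(ii)] There are sets $\Theta_m$ of at most four angles such that, for each $\eps>0$,
\[
P_m\{\eta:\operatorname{dist}(\arg\eta,\Theta_m)>\eps\}\to0 .
\]
If $\cL$ is rectangular, $\Theta_m$ can be taken to be the set of directions of the shell of $m^*$.
\item[(iii)] If \eqref{star} holds, there are sets $\cC_m$ of at most four vectors with $P_m(\cC_m)\to1$.
\end{enumerate}
\end{prop}

We first show how the hypothesis is verified. Let $\Phi_w$ be the sum in \eqref{spec} with the weights $w(\eta)$ inserted, and put
\[
S(y)=\sum_{|\eta|^2\le y}\frac{w(\eta)|\eta|^2}{|\eta|^4+1}.
\]

\begin{lem}\label{clump}
Suppose that $|\Phi_w(\lambda_m)+S(m)|\to\infty$. Take $m^*=m$ when $\Phi_w(\lambda_m)+S(m)>0$, and $m^*=m^-$ otherwise. Then $d_m\to0$ along a subsequence of full density.
\end{lem}

\begin{proof}
Let $H(s)=\sum_{|\eta|^2\le X}w(\eta)/(|\eta|^2-s)$. For $X/4<m\le X/2$, estimate \eqref{weyl} gives
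\[
H(\lambda_m)=\Phi_w(\lambda_m)+S(m)+O(1).
\]
So $|H(\lambda_m)|>y$ for some $y=y(X)\to\infty$. As $H$ increases between its poles, $|H|>y$ on the whole interval between $\lambda_m$ and $m^*$. These intervals are disjoint, so \eqref{boole} gives $\sum d_m\ll X/y=o(X)$.
\end{proof}

\subsection{Proof of Proposition~\ref{loc}}

Consider $X/4<m\le X/2$, and let $\xi$ be a vector in the shell of $m^*$. The map $m\mapsto m^*$ is at most two-to-one. Fix small $b,\delta>0$ and a large $K$. By \eqref{W} we may assume $w(m^*)\ge b$, at the cost of a proportion of the $m$ that tends to zero with $b$. Then
\begin{equation}\label{mass}
P_m(\eta)\le\frac{d_m^2}{b\,(|\eta|^2-\lambda_m)^2}.
\end{equation}

\medskip
\emph{Step 1: distant shells.} Discarding $o(X)$ values of $m$, we have $d_m\le d_0$ with $d_0=d_0(X)\to0$. Let $I_m$ be the interval between $\lambda_m$ and $m^*$. If $||\eta|^2-m^*|>\delta$ and $s\in I_m$, then for large $X$
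\[
\delta/2\le\big||\eta|^2-s\big|\le2\big||\eta|^2-\lambda_m\big| .
\]
The $I_m$ are disjoint and have lengths $d_m$. Hence, by \eqref{weyl},
\[
\sum_md_m\sum_{||\eta|^2-m^*|>\delta}\frac1{(|\eta|^2-\lambda_m)^2}
\le4\int_0^{X/2}\sum_{||\eta|^2-s|\ge\delta/2}\frac{ds}{(|\eta|^2-s)^2}\ll\frac X\delta .
\]
By \eqref{mass}, the sum over $m$ of $P_m\{\eta:||\eta|^2-m^*|>\delta\}$ is $O(d_0X/(b\delta))=o(X)$. So for all but $o(X)$ of the remaining $m$,
\begin{equation}\label{far}
P_m\{\eta:||\eta|^2-m^*|>\delta\}=o(1).
\end{equation}

We deduce (i) by the strip argument of \cite{RU}. If both $|\eta|^2$ and $|\eta+\zeta|^2$ lie within $\delta$ of $m^*$, then $\langle\eta,\zeta\rangle=O_\zeta(1)$. There are $O_\zeta(\sqrt X)$ such vectors with $|\eta|^2\le X$. By \eqref{weyl}, they affect $O_\zeta(X^{5/6})$ values of $m$. For the other $m$, part (i) follows from \eqref{far} and Cauchy--Schwarz.

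\medskip
\emph{Step 2: reduction to one level set.} If there is a resonant form $F$ at height $X$, put $\cC=\{\eta:F(\eta)=F(\xi)\}$. By Lemma~\ref{shell} this set contains the shell of $m^*$. If there is no resonant form, let $\cC$ be that shell.

By Proposition~\ref{close}, for all but $O(\delta^{c_*}X)+o(X)$ values of $m$, every $\eta$ with $||\eta|^2-m^*|\le\delta$ lies in $\cC$. Then \eqref{far} gives
\[
P_m(\cC)=1-o(1).
\]

If $R=|\cC|\le4$, we take for $\Theta_m$ the directions of $\cC$. In the rectangular case $\cC$ is invariant under reflection in the axes. It is then the shell of $m^*$, unless $\xi$ lies on an axis, which happens for only $O(\sqrt X)$ values of $m$.

If $R>4$, there is a resonant form $F$. We apply Proposition~\ref{dich} with $x=t_FX$ and $A=3B$. This is allowed, since $D_F\to\infty$ by Lemma~\ref{shell}. There are $O(X)$ vectors with $F\le x$, and they include all our $\xi$. By part (a), we may assume $R>K$ after discarding $o(X)$ values of $m$.

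Also $x\le\omega_F^{-2}$, so $\sigma_F(x)\le\sigma_F(1/\omega_F)+O(1)$. Thus if \eqref{star} holds, part (b) shows that $R>4$ for only $o(X)$ values of $m$. Letting $b,\delta\to0$ proves (iii).

\medskip
\emph{Step 3: large level sets.} Suppose $R>K$. Put
\[
\ell=\omega_FF(\xi)/t_F,\qquad \varphi(\eta)=\cos2(\arg\eta-\theta_F).
\]
By \eqref{polar}, once $\omega_F\le1/4$ we have for $\eta,\eta'\in\cC$
\begin{equation}\label{geom}
\tfrac12\ell\,|\varphi(\eta)-\varphi(\eta')|\le\big||\eta|^2-|\eta'|^2\big|\le2\ell\,|\varphi(\eta)-\varphi(\eta')| .
\end{equation}
So the values of $|\eta|^2$ on $\cC$ lie in an interval of length $4\ell$. Among those that belong to $\cS$, at most $O(R^{3/4})$ are adjacent to a gap of $\cS$ longer than $\ell R^{-3/4}$. The level sets are disjoint and contain $O(X)$ vectors in all. Hence, after discarding $O(K^{-1/4}X)$ values of $m$, we have
\[
d_m\le\ell R^{-3/4}.
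\]

If $\eta\in\cC$ and $|\varphi(\eta)-\varphi(\xi)|>R^{-1/8}$, then \eqref{geom} gives $||\eta|^2-\lambda_m|\ge\ell R^{-1/8}/4$. By \eqref{mass}, all such $\eta$ together have mass
\[
\ll R\cdot\frac{R^{-3/2}}{b\,R^{-1/4}}\le\frac{K^{-1/4}}b .
\]
Every other $\eta\in\cC$ has its argument within $O(K^{-1/16})$ of
\[
\Theta_m=\{\theta,\ \theta+\pi,\ 2\theta_F-\theta,\ 2\theta_F-\theta+\pi\},\qquad\theta=\arg\xi .
\]
In the rectangular case $F$ is diagonal, so $2\theta_F\in\pi\Z$ and $\Theta_m$ is the set of directions of the shell.

Given $\eps>0$, we choose $b$ and $\delta$ small, and then $K$ large. This shows that the $m$ for which more than $\eps$ of the mass lies at distance greater than $\eps$ from $\Theta_m$ have arbitrarily small upper density. This proves (ii). \qed

\subsection{Proofs of Theorems~\ref{main} and \ref{general}}\label{deduce}

For $w=1$, estimate \eqref{weyl} gives $S(m)=\pi\log m+O(1)$. So under the hypothesis of Theorem~\ref{general}, Lemma~\ref{clump} and Proposition~\ref{loc} apply. By \eqref{modes} and (i), every limit is the product of normalized area with a limit $\nu$ of the angular distributions of $P_m$. By (ii), $\nu$ is supported on at most four points.

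If $\cL$ is rectangular, $P_m$ is invariant under reflection in the axes. Let $\theta_m\in[0,\pi/2]$ be a direction of the shell of $m^*$. Then the difference between $\mu_m$ and the element of $\cQ$ with parameter $\theta_m$ tends weakly to zero along our subsequence. This proves Theorem~\ref{general}.

If $\beta$ is fixed, then $m^*=m$ for all large $m$. Every sector contains a positive proportion of the lattice points. So a subsequence of full density contains infinitely many $m$ with $\theta_m$ in any given subinterval of $[0,\pi/2]$. Hence every element of $\cQ$ is a limit, which proves Theorem~\ref{main}. \qed

\section{Four wave vectors --- proof of Theorem \ref{sharp}}

Sufficiency follows from Lemma~\ref{clump} and Proposition~\ref{loc}(iii).

For necessity, take a sequence of forms $F$ with $D\to\infty$ and $\Delta(F,1/\omega)$ bounded above; we again drop the subscript $F$. We have $\sigma(1/\omega)\le2\log\log(3/\omega)+O(1)$ and $h^*=D^{1/2+o(1)}$. Hence $\log(1/\omega)\ge D^{1/3}$ eventually. Put
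\[
x=\min\big(\omega^{-1/4},\exp(D^3)\big),\qquad X=4x/t .
\]
If $x=\omega^{-1/4}$, then $\sigma(x)=\sigma(1/\omega)+O(1)$. Otherwise \eqref{SW} gives $\sigma(x)\ge2\log D-O(1)$. In both cases $\Delta(F,x)$ is bounded above, so Proposition~\ref{dich}(c) applies with $A=4$.

The level sets with the properties listed there contain $\gg X$ vectors in all. Let $\cC$ be one of them, with $R=|\cC|$ and with $\ell$ as in \eqref{geom}. We show that it produces $\gg R$ new eigenvalues below $X$ for which no four vectors carry more than $1-c'$ of the mass, with $c'>0$ fixed. As $X\to\infty$, this rules out the four vector property.

\medskip
\emph{Isolation.} We have $\omega\le x^{-4}$, and so $\ell\ll x^{-3}$. By \eqref{polar}, the values of $|\eta|^2$ on $\cC$ are at distance $\gg1/t$ from its values on all other lattice vectors. Let
\[
H(s)=\sum_{\eta\in\cC}\frac1{|\eta|^2-s}.
\]
For a new eigenvalue $\lambda$ lying between two poles of $H$, equation \eqref{spec} gives
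\begin{equation}\label{Hsmall}
H(\lambda)\ll Xt+\log X\ll x=o(R/\ell).
\end{equation}

\medskip
\emph{Gaps of typical length.} Angles in the metric $F$ differ from Euclidean angles by $O(\omega)=o(1/R)$. From the $cR$ separated vectors, discard those for which $\arg\eta-\theta_F$ is within a small constant of $(\pi/2)\Z$. This removes at most half of them. Of the rest, keep those in the more populous of the two quadrants modulo $\pi$. By \eqref{geom}, we obtain $\gg R$ poles of $H$ at mutual distances $\gg\ell/R$.

There are at most $R$ poles in all. So at least half of the intervals between successive selected poles contain only $O(1)$ poles, and each of these intervals contains a gap of length $\gg\ell/R$. On the other hand, the gaps have total length at most $4\ell$, so only $O(R/K)$ of them are longer than $K\ell/R$.

Thus, for some fixed $0<c_1<1$, there are at least $c_1R$ triples $n<n'<n''$ of consecutive poles with
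\[
n'-n\ge c_1\ell/R,\qquad n''-n\le\ell/(c_1R).
\]

\medskip
\emph{Position of the new eigenvalue.} Let $\lambda$ be the new eigenvalue in $(n,n')$, and put $\eps=c_1^3/32$. Suppose that $\lambda$ is within $\eps(n'-n)$ of an endpoint. Every term of $H$ is increasing on the gap. The term belonging to that endpoint therefore shows that, for $s$ in the opposite half of the gap,
\[
|H(s)-H(\lambda)|\ge\frac1{\eps(n'-n)}-\frac2{n'-n}\ge\frac{c_1R}{2\eps\ell}.
\]
By \eqref{Hsmall}, we have $|H|>c_1R/(4\eps\ell)$ on that half. By \eqref{boole}, such halves have total length at most $8\eps\ell/c_1$. So there are at most $16\eps R/c_1^2=c_1R/2$ of them.

For each of the other $c_1R/2$ triples, every lattice vector satisfies $||\eta|^2-\lambda|\ge\eps c_1\ell/R$. Meanwhile the shells of $n,n',n''$ contain at least six vectors, all with $||\eta|^2-\lambda|\le\ell/(c_1R)$. Given any four vectors, one of these six lies outside them and carries at least $(\eps c_1^2)^2$ times the mass of each of the four. So the four vectors carry at most $1-c'$ of the mass. \qed

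\begin{proof}[Proof of Corollary~\ref{cf}]
For any $c>0$, the primes below $\exp(D^c)$ contribute $O(c\log D+1)$ to $\sigma_F$, and \eqref{SW} applies to the larger ones. Hence, uniformly in $F$,
\[
\sigma_F(1/\omega_F)=\log\log(3/\omega_F)+o(\log D_F),\qquad
\log_2h^*_F=\Big(\frac1{\log2}+o(1)\Big)\log\sqrt{D_F}.
\]
In particular, forms with $\omega_F\gg1/D_F$ satisfy \eqref{star}. These include all non-diagonal forms.

On $\xi=(k/a,la)$ we have $a^2|\xi|^2=k^2+a^4l^2$. A diagonal form $qk^2+bl^2$ with $\omega_F\le1/2$ has $\omega_F\asymp|a^4-b/q|$ and $\sqrt{D_F}\asymp q$. If $b/q$ is not a convergent of $a^4$, then $\omega_F\gg1/D_F$ by Legendre's theorem. If it is the convergent with denominator $q_j$, then $\omega_F\asymp1/(q_jq_{j+1})$, and
\[
\log_2h_F^*-\sigma_F(1/\omega_F)=\Big(\frac1{\log2}+o(1)\Big)\log q_j-\log\log q_{j+1}.
\]
Theorem~\ref{sharp} now gives both assertions.
\end{proof}

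\appendix
\section{Dirichlet boundary conditions}\label{app}

Consider the rectangle $[0,\pi a]\times[0,\pi/a]$ with Dirichlet conditions and a scatterer at an interior point $z$. We extend functions by odd reflection to the torus associated with $\cL=\Z(1/a,0)\oplus\Z(0,a)$, and define semiclassical measures there. For diophantine $a^4$, the appendix of \cite{KU} gives localization along subsequences of density $1-\epsilon$ when $z$ is generic.

\begin{thm}
Let $a^4\notin\Q$, let $z$ be any interior point, and fix the self-adjoint extension. There is a full density subsequence of the new eigenfunctions whose set of semiclassical measures is exactly $\cQ$.
\end{thm}

\begin{proof}
Put
\[
w(\eta)=\sin^2(\eta_1z_1)\sin^2(\eta_2z_2),
\]
which is constant on shells. Expanding the Green's function in products of sines shows that the new eigenvalues interlace with $\cS=\{w>0\}$ and solve $\Phi_w(\lambda)=\text{const}$. It also shows that the Fourier mass of the extended eigenfunction is proportional to $w(\eta)(|\eta|^2-\lambda)^{-2}$.

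Let $\phi$ be either $z_1/a$ or $az_2$, so that $\phi\in(0,\pi)$. If $\phi/\pi$ is rational, then $\sin^2k\phi$ takes finitely many values. Otherwise $k\phi$ is equidistributed modulo $\pi$. In both cases the density of the $k$ with $0<\sin^2k\phi<\sqrt b$ tends to zero with $b$. This gives the second condition in \eqref{W}.

Moreover $|\sin k\phi|+|\sin(k+1)\phi|\ge\sin\phi$. So every $2\times2$ block of lattice points contains a point with $w\gg_z1$. This gives the first condition in \eqref{W} and the bound $S(m)\gg\log m$. It also shows that $\cS$ contains a positive proportion of the shells in every sector.

Lemma~\ref{clump} and Proposition~\ref{loc} therefore apply with $m^*=m$ for large $m$, and the argument of Section~\ref{deduce} completes the proof.
\end{proof}

\end{document}
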